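\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}

\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Lt}{{}^t\!L}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Green's matrices in arbitrary domains]{Green's matrix estimates and the Wiener test for elliptic systems in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

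\begin{abstract}
We estimate Green's matrices of second order divergence form elliptic systems in an arbitrary domain of $\bR^n$, $n\ge3$, in terms of the Wiener integral of the complement. For small $L^\infty$ perturbations of diagonal systems, including complex perturbations of a real equation, we prove $\abs{G(x,y)}\le C\abs{x-y}^{2-n}$ with additional boundary decay and with constants independent of the domain. The regular boundary points of these systems are exactly those of the Laplacian. Assuming only interior H\"older estimates, we bound the possible growth of $G$ and prove that Wiener's condition is necessary for regularity. Under this weaker hypothesis the global bound and the sufficiency of Wiener's condition can both fail, already for a Lam\'e system in $\bR^3$.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the behavior of the Green's matrix $G$ of a strongly elliptic system $Lu=-D_\alpha(A^{\alpha\beta}D_\beta u)$ near the boundary of a domain $\Omega\subset\bR^n$, $n\ge3$, on which no assumption is made. Hofmann and Kim \cite{HK} constructed $G$ whenever $L$ and its transpose satisfy an interior De Giorgi--Nash estimate, called the property (H). They proved
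\begin{equation}\label{eq:HK}
\abs{G(x,y)}\le C\min(d_x,d_y,\abs{x-y})^{2-n},\qquad d_x:=\dist(x,\partial\Omega),
\end{equation}
a bound which degenerates at $\partial\Omega$. We shall show that what happens there is governed by the Wiener integral
\[
\cW(x,r):=\int_0^r\frac{\Capa(\overline B_t(x)\setminus\Omega)}{t^{n-2}}\,\frac{dt}{t}.
\]
Let $r=\abs{x-y}$. If the coefficients are uniformly close to those of a diagonal system, for instance if $L$ is a small complex perturbation of a real scalar operator, then
\begin{equation}\label{eq:main}
\abs{G(x,y)}\le C r^{2-n}\exp\bigl(-c\,\cW(x,r)-c\,\cW(y,r)\bigr)
\end{equation}
in every domain. Neither the constants nor the permitted size of the perturbation depend on $\Omega$. For these systems a point $x_0\in\partial\Omega$ is regular if and only if $\cW(x_0,1)=\infty$. Under the property (H) alone, we sharpen \eqref{eq:HK} to an estimate that contains \eqref{eq:main} with $-c$ replaced by a positive constant, and we prove that Wiener's condition is still necessary. An example with constant coefficients shows that growth does occur in this generality.

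For a real scalar equation, the bound $G\le C\abs{x-y}^{2-n}$ and the Wiener test are due to Littman, Stampacchia, and Weinberger \cite{LSW} and to Gr\"uter and Widman \cite{GW}; the proofs use the maximum principle. For systems, Dolzmann and M\"uller \cite{DM} obtained the bound for continuous coefficients in bounded $C^1$ domains. Kang and Kim \cite{KK} showed that, given (H), it is equivalent to a local boundedness estimate at the boundary. They verified that estimate for almost diagonal systems under the exterior measure density condition (S) of \cite{HK}, with a smallness requirement depending on the density. Lower order terms were treated in \cite{DHM}. For complex perturbations of real equations, B\"ohnlein, Ciani, and Egert \cite{BCE} proved boundary H\"older and Gaussian estimates when the complement is locally $2$-fat. To our knowledge, the global bound for rough almost diagonal systems has so far always required such a thickness condition at every boundary point. In arbitrary domains, Luo and Maz'ya \cite{LM2} proved that Wiener's condition is sufficient for the Lam\'e operator $-\Delta-\tau\nabla\dv$ in $\bR^3$ when $\tau$ lies in an interval approximately equal to $(-0.194,1.524)$. We extend this to measurable perturbations of those operators, and we show that it is false for $-1<\tau<-4/(3+\sqrt2)\approx-0.906$. Unbounded solutions of strongly elliptic complex equations in higher dimensions go back to \cite{MNP}. Counterexamples for the polyharmonic Dirichlet problem, also built on a sequence of small scales, were given recently by Li \cite{Li}.

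In place of the maximum principle we use Maz'ya's notion of positivity with the fundamental solution as weight \cite{Ma02,LM1,LM2}. Our main observation is that this property is stable under bounded measurable perturbations of the coefficients. A direct estimate of the error would need a Hardy inequality that is false. However, the fluxes of two fundamental matrices with the same pole differ by a divergence free field, and the resulting cancellation is exactly what is needed.

The paper is arranged as follows. Section~\ref{sec:P} fixes the notation and recalls what we use from \cite{HK}. In Section~\ref{sec:W} we work in $\bR^n$ and prove the stability of weighted positivity. Section~\ref{sec:G} treats general domains and contains the main results: Theorem~\ref{thm:G} on the Green's matrix and Theorem~\ref{thm:Wiener} on the Wiener test. The counterexample, Theorem~\ref{thm:Lame}, is in Section~\ref{sec:L}.

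We do not claim that weighted positivity is necessary for \eqref{eq:main}, and we do not decide the remaining values of the Lam\'e parameter.

\section{Preliminaries}\label{sec:P}
\subsection{Strongly elliptic systems}
Let $n\ge3$; repeated indices are summed. The operator $L$ acts on $u=(u^1,\dots,u^N)$ and is given by the form
\[
\cB(u,v)=\int A^{\alpha\beta}_{ij}D_\beta u^jD_\alpha v^i .
\]
The coefficients are real and measurable on $\bR^n$, with $A^{\alpha\beta}_{ij}\xi^j_\beta\xi^i_\alpha\ge\lambda\abs\xi^2$ for some $\lambda>0$, and $\abs A\le\Lambda$. The transpose $\Lt$ is given by the form $\cB(v,u)$. A complex equation is regarded as a real system with $N=2$.

Let $2^*=2n/(n-2)$. We write $Y^{1,2}_0(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in the norm $\norm{u}_{Y^{1,2}(\Omega)}=\norm u_{L^{2^*}(\Omega)}+\norm{Du}_{L^2(\Omega)}$, and $Y^{1,2}=Y^{1,2}_0(\bR^n)$. Elements of $Y^{1,2}_0(\Omega)$ and $W^{1,2}_0(\Omega)$ are extended by zero. We use the same symbols for scalar and vector valued spaces, and $\norm\cdot_p$ is the norm of $L^p(\bR^n)$.

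\begin{definition}
$L$ has the property (H) if there are $\mu_0\in(0,1]$ and $H_0>0$ such that, whenever $Lu=0$ in a ball $B_s$, we have for the concentric balls $B_r$, $r<s$,
\[
\int_{B_r}\abs{Du}^2\le H_0(r/s)^{n-2+2\mu_0}\int_{B_s}\abs{Du}^2 .
\]
\end{definition}

\emph{From now on $L$ and $\Lt$ are assumed to have the property} (H). Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n,N,\lambda,\Lambda,\mu_0,H_0$, and on $\kappa$ when the property (WP) below is assumed. We use the following results from \cite[Lemma 2.4, \S3, \S4.1]{HK}.

Solutions of $Lh=0$ or $\Lt h=0$ in $B_R$ are continuous, and
\begin{equation}\label{eq:sup}
\sup_{B_r}\abs h\le C(R-r)^{-n/2}\norm h_{L^2(B_R)},\qquad r<R.
\end{equation}

The operator $L$ has a fundamental matrix $\Gamma$, continuous off the diagonal. Let $g^k_y$ be the $k$-th row of $\Gamma(y,\cdot)$, and put $g^k_{y,\rho}=\fint_{B_\rho(y)}g^k_z\,dz$ and $g^k_{y,0}=g^k_y$. Then $g^k_y\in W^{1,p}_{loc}$ for $p<n/(n-1)$, $g^k_{y,\rho}\in Y^{1,2}$ for $\rho>0$, and
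\begin{equation}\label{eq:delta}
\cB(\phi,g^k_y)=\phi^k(y)\quad(\phi\in C_c^\infty),\qquad
\cB(v,g^k_{y,\rho})=\fint_{B_\rho(y)}v^k\quad(v\in Y^{1,2}).
\end{equation}
For all $\rho\ge0$ and $r>0$,
\begin{equation}\label{eq:g}
\abs{g^k_{y,\rho}(x)}\le C(\rho+\abs{x-y})^{2-n},\qquad
\norm{Dg^k_{y,\rho}}_{L^2(\bR^n\setminus B_r(y))}\le Cr^{1-n/2}.
\end{equation}

In every domain $\Omega$ there is a unique Green's matrix $G$, continuous off the diagonal, such that $\int_\Omega G(\cdot,y)f(y)\,dy$ is the $Y^{1,2}_0(\Omega)$ solution of $Lu=f$ for $f\in C^\infty_c(\Omega)$. The columns of $G(\cdot,y)$ solve $Lu=0$ in $\Omega\setminus\{y\}$, and $(1-\eta)G(\cdot,y)\in Y^{1,2}_0(\Omega)$ if $\eta\in C_c^\infty(\Omega)$ equals $1$ near $y$. The Green's matrix of $\Lt$ is $G(y,x)^T$.

The next two lemmas are standard; for the first, compare \cite{Au}.

\begin{lemma}\label{lem:H}
There is $\epsilon_1>0$ such that if $\epsilon=\norm{A-\tilde A}_\infty\le\epsilon_1$, then the operator $\tilde L$ with coefficients $\tilde A$ and its transpose have the property (H), with constants depending only on those of $L$.
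\end{lemma}
\begin{proof}
Let $\tilde Lu=0$ in $B_s$, and solve $Lh=0$ with $h-u\in W^{1,2}_0(B_s)$. Then $\norm{D(u-h)}_{L^2(B_s)}\le C\epsilon\norm{Du}_{L^2(B_s)}$, so that
\[
\int_{B_r}\abs{Du}^2\le C\bigl((r/s)^{n-2+2\mu_0}+\epsilon^2\bigr)\int_{B_s}\abs{Du}^2 .
\]
For small $\epsilon$, the iteration lemma \cite[Ch.~III, Lemma 2.1]{Gi} gives (H) with exponent $\mu_0/2$. The transpose is treated in the same way.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $\psi$ be a bounded weak solution of $L\psi=f$ or $\Lt\psi=f$ in an open set $U$, with $f$ bounded. For every scalar $\phi\in W^{1,2}_0(U)$ we have $\phi\psi\in W^{1,2}_0(U)$ and
\[
\norm{\phi D\psi}_2^2+\norm{D(\phi\psi)}_2^2\le C\sup_U\abs\psi^2\,\norm{D\phi}_2^2+C\sup_U\abs\psi\,\sup_U\abs f\,\norm\phi_2^2 .
\]
\end{lemma}
\begin{proof}
For $\phi\in C_c^\infty(U)$, test the equation with $\phi^2\psi$. The general case follows by density.
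\end{proof}

\subsection{Capacity and solutions vanishing on the boundary}
Call $\phi\in C_c^\infty(\bR^n)$ \emph{admissible} for a compact set $F$ if $\phi=1$ near $F$. The capacity $\Capa F$ is the infimum of $\norm{D\phi}_2^2$ over such $\phi$. Put
\[
\gamma(y,r)=r^{2-n}\Capa(\overline B_r(y)\setminus\Omega),\qquad\text{so that}\qquad\cW(y,r)=\int_0^r\gamma(y,t)\,\frac{dt}t .
\]
We have $\gamma\le C$, and $\gamma(y,t)\le2^{n-2}\gamma(y,s)$ for $t\le s\le2t$. Hence $\cW(y,2R)\le\cW(y,R)+C$, and for $0<\theta\le1/2$
\begin{equation}\label{eq:sums}
\sum_{k\ge0}\gamma(y,\theta^kR)\le C\,\cW(y,2R),\qquad \cW(y,R)\le C\sum_{k\ge0}\gamma(y,2^{-k}R).
\end{equation}

\begin{definition}
For a ball $B\subset\bR^n$, let $\cS(B)$ be the space of $u\in W^{1,2}(B)$ such that $Lu=0$ in $\Omega\cap B$ and $\eta u\in W^{1,2}_0(\Omega)$ for all $\eta\in C_c^\infty(B)$.
\end{definition}

If $u\in\cS(B)$, then $\cB(u,v)=0$ for all $v\in W^{1,2}_0(\Omega)$ with compact support in $B$. In particular, $u$ satisfies Caccioppoli's inequality in $B$. If $v\in W^{1,2}(\bR^n)$ has compact support in $B$ and $\phi$ is admissible for $\overline B\setminus\Omega$, then $(1-\phi)v$ has compact support in $\Omega\cap B$. Therefore
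\begin{equation}\label{eq:insert}
\cB(u,v)=\cB(u,\phi v).
\end{equation}
For $u\in\cS(B_R(y))$ and $r\le R$ we write
\[
m(r)=\fint_{B_r(y)}u,\qquad M(r)=\Bigl(\fint_{B_r(y)}\abs u^2\Bigr)^{1/2},\qquad E(r)=r^{1-n/2}\norm{Du}_{L^2(B_r(y))}.
\]
Maz'ya's capacitary Poincar\'e inequality \cite[\S14.1]{Ma11} gives
\begin{equation}\label{eq:poinc}
\gamma(y,r)M(r)^2\le CE(r)^2,\qquad r<R.
\end{equation}

\section{Weighted positivity in $\bR^n$}\label{sec:W}
\subsection{Perturbation of the fundamental matrix}
Let $\tilde L$ be a second operator satisfying our standing assumptions with the same constants, and mark the objects attached to it with a tilde. Set
\[
\epsilon=\norm{A-\tilde A}_\infty,\qquad \sigma=\frac{\mu_0}{n-2+2\mu_0},\qquad I F(x)=\int_{\bR^n}\frac{\abs{F(z)}}{\abs{x-z}^{n-1}}\,dz .
\]

\begin{lemma}\label{lem:pert}
Let $g=g^k_y$ and $w=g^k_y-\tilde g^k_y$. For $x\ne y$,
\[
I(Dg)(x)\le C\abs{x-y}^{2-n},\qquad \abs{w(x)}+I(Dw)(x)\le C\epsilon^\sigma\abs{x-y}^{2-n}.
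\]
\end{lemma}
\begin{proof}
Take $y=0$. We first show that
\begin{equation}\label{eq:Dw}
\norm{Dw}_{L^2(\bR^n\setminus B_r)}\le C\epsilon r^{1-n/2},\qquad r>0.
\end{equation}
Let $f$ be matrix valued with $\norm f_2=1$ and $f=0$ in $B_r$. Let $v\in Y^{1,2}$ satisfy $\tilde\cB(v,\phi)=\int f\cdot D\phi$ for all $\phi\in Y^{1,2}$. Then $\norm{Dv}_2\le C$ and $\tilde Lv=0$ in $B_r$, so (H) gives $\norm{Dv}_{L^2(B_s)}\le C(s/r)^{n/2-1+\mu_0}$ for $s\le r$. Write $g_\rho=g^k_{0,\rho}$. By \eqref{eq:delta}, $\tilde\cB(v,\tilde g_\rho)=\cB(v,g_\rho)$, and so
\[
\Bigl|\int f\cdot D(g_\rho-\tilde g_\rho)\Bigr|=\abs{\tilde\cB(v,g_\rho)-\cB(v,g_\rho)}\le\epsilon\int\abs{Dv}\abs{Dg_\rho}.
\]
Split the last integral into the exterior of $B_r$ and the dyadic annuli inside $B_r$. By \eqref{eq:g}, it is at most $Cr^{1-n/2}(1+\sum_{j\ge0}2^{-j\mu_0})$. Letting $\rho\to0$ proves \eqref{eq:Dw}.

Now let $R=\abs x$. We claim that, for all $r>0$ and $s\le R/2$,
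\begin{equation}\label{eq:F}
\norm F_{L^2(\bR^n\setminus B_r)}\le\delta r^{1-n/2},\qquad
\norm F_{L^2(B_s(x))}\le\delta R^{1-n/2}(s/R)^{n/2-1+\mu_0/2},
\end{equation}
both for $F=Dg$, $\delta=C$, and for $F=Dw$, $\delta=C\epsilon^\sigma$. For $Dg$ this follows from \eqref{eq:g} and the property (H) of $\Lt$ in $B_{R/2}(x)$. For $Dw$, the same argument applied to $g$ and to $\tilde g$, together with \eqref{eq:Dw}, gives
\[
\norm{Dw}_{L^2(B_s(x))}\le CR^{1-n/2}\min\bigl(\epsilon,(s/R)^{n/2-1+\mu_0}\bigr),
\]
and we use $\min(a,b)\le a^\sigma b^{1-\sigma}$ and $\epsilon\le2\Lambda$.

Decompose $B_{R/2}(x)$ into dyadic annuli centered at $x$, and its complement into dyadic annuli centered at $0$. Then \eqref{eq:F} and H\"older's inequality give
\[
IF(x)\le C\delta R^{2-n}\sum_{j\ge0}\bigl(2^{-j\mu_0/2}+2^{-j}+2^{-j(n-2)}\bigr)\le C\delta R^{2-n}.
\]
Finally, $\abs w\le C\,I(Dw)$ because $w\in W^{1,1}_{loc}$ and $w=O(\abs x^{2-n})$ at infinity.
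\end{proof}

The following lemma is a weighted form of a familiar cancellation property of divergence free drifts; compare \cite{MV}.

\begin{lemma}\label{lem:div}
Let $F\in L^1_{loc}(\bR^n;\bR^n)$ satisfy $\dv F=0$ in $\bR^n$ and $IF(x)\le\delta\abs{x-y}^{2-n}$ for $x\neq y$. Then for scalar $u,v\in C_c^\infty(\bR^n)$,
\[
\Bigl|\int u\,F\cdot Dv\Bigr|\le C(n)\,\delta\int\abs{x-y}^{2-n}\abs{Du}\abs{Dv}\,dx .
\]
\end{lemma}
\begin{proof}
Let $X=uDv$, and let $\Phi$ be the fundamental solution of $\Delta$. Then
\[
X_\beta=D_\beta\pi+D_\alpha\Phi*(D_\alpha X_\beta-D_\beta X_\alpha),\qquad\pi=D_\alpha\Phi*X_\alpha .
\]
The function $\pi$ is smooth, with $\pi=O(\abs x^{1-n})$ and $D\pi=O(\abs x^{-n})$. The hypothesis implies $\int\abs F(1+\abs x)^{1-n}<\infty$, so a cutoff argument gives $\int F\cdot D\pi=0$. Moreover,
\[
D_\alpha X_\beta-D_\beta X_\alpha=D_\alpha uD_\beta v-D_\beta uD_\alpha v .
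\]
By Fubini's theorem, $\abs{\int F\cdot X}\le C\int (IF)\abs{Du}\abs{Dv}$.
\end{proof}

\subsection{The property (WP)}
For $u\in C_c^\infty(\bR^n)$ and $y\in\bR^n$, put $Q_y(u)=\cB(u,u^kg^k_y)$. Formally, $Q_y(u)=\int u\cdot\Gamma(y,\cdot)Lu$.

\begin{definition}
$L$ has the property (WP) if there is $\kappa>0$ such that
\[
Q_y(u)\ge\kappa\Bigl(\abs{u(y)}^2+\int\abs{x-y}^{2-n}\abs{Du}^2\,dx\Bigr),\qquad\forall y\in\bR^n,\quad\forall u\in C_c^\infty(\bR^n).
\]
\end{definition}

\begin{theorem}\label{thm:stab}
Suppose that $L$ has the property (WP). There is $\epsilon_0>0$, depending only on $n,N,\lambda,\Lambda,\mu_0,H_0,\kappa$, such that if $\norm{A-\tilde A}_\infty\le\epsilon_0$, then $\tilde L$ and its transpose have the property (H), and $\tilde L$ has the property (WP) with constant $\kappa/2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:H}, we may assume that $L$ and $\tilde L$ satisfy the standing assumptions with common constants. Define vector fields $F_{kj}$ by $F^\beta_{kj}=A^{\alpha\beta}_{ij}D_\alpha\Gamma_{ki}(y,\cdot)$. Then
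\[
Q_y(u)=\int\Gamma_{ki}(y,\cdot)A^{\alpha\beta}_{ij}D_\beta u^jD_\alpha u^k+\int u^k\,F_{kj}\cdot Du^j .
\]
By \eqref{eq:delta}, $\int F_{kj}\cdot D\phi=\delta_{kj}\phi(y)$ for scalar test functions $\phi$, and the same holds for $\tilde F_{kj}$. Hence $F_{kj}-\tilde F_{kj}$ is divergence free in all of $\bR^n$. By \eqref{eq:g} and Lemma~\ref{lem:pert},
\[
\abs{\Gamma(y,x)A(x)-\tilde\Gamma(y,x)\tilde A(x)}+I(F_{kj}-\tilde F_{kj})(x)\le C\epsilon^\sigma\abs{x-y}^{2-n}.
\]
Lemma~\ref{lem:div} now yields
\begin{equation}\label{eq:Q}
\abs{Q_y(u)-\tilde Q_y(u)}\le C\epsilon^\sigma\int\abs{x-y}^{2-n}\abs{Du}^2\,dx ,
\end{equation}
and it remains to require $C\epsilon_0^\sigma\le\kappa/2$.
\end{proof}

\begin{corollary}\label{cor:diag}
Let $a_1,\dots,a_N$ be real measurable $n\times n$ matrices on $\bR^n$, not necessarily symmetric, with $a_i\xi\cdot\xi\ge\lambda_0\abs\xi^2$ and $\abs{a_i}\le\Lambda_0$. There is $\epsilon_0=\epsilon_0(n,N,\lambda_0,\Lambda_0)>0$ such that if
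\[
\abs{A^{\alpha\beta}_{ij}(x)-a_i^{\alpha\beta}(x)\delta_{ij}}\le\epsilon_0\qquad\text{for all }x,\alpha,\beta,i,j\quad\text{(no summation)},
\]
then $L$ and $\Lt$ have the properties (H) and (WP), with constants depending only on $n,N,\lambda_0,\Lambda_0$.
\end{corollary}
\begin{proof}
The diagonal system and its transpose satisfy (H) by De Giorgi's theorem. Its fundamental matrix is $\diag(\Gamma_1,\dots,\Gamma_N)$, with $\Gamma_i(y,x)\ge c\abs{x-y}^{2-n}$; see \cite{LSW,GW}. Writing $u^iDu^i=\frac12D(u^i)^2$ and using \eqref{eq:delta}, we find for this system
\begin{equation}\label{eq:Qdiag}
Q_y(u)=\sum_i\int\Gamma_i(y,\cdot)\,a_iDu^i\cdot Du^i+\tfrac12\abs{u(y)}^2 .
\end{equation}
So it has the property (WP), and so does its transpose. Apply Theorem~\ref{thm:stab}.
\end{proof}

\begin{remark}\label{rem:LM}
Take $\tilde L=-\Delta$ in \eqref{eq:Q}, which needs no smallness, and use \eqref{eq:Qdiag}. This shows that the quadratic form $Q_y(u)-\frac12\abs{u(y)}^2$ is bounded by $C\int\abs{x-y}^{2-n}\abs{Du}^2$. Functions vanishing near $y$ are dense for this seminorm, by a logarithmic cutoff, so it suffices to check (WP) on them. Luo and Maz'ya \cite{LM2} proved that inequality for $-\Delta-\tau\nabla\dv$ in $\bR^3$ when $\tau_-<\tau<\tau_+$, where $\tau_-\approx-0.194$ and $\tau_+\approx1.524$. By Theorem~\ref{thm:stab}, all results of the next section apply to small measurable perturbations of these operators as well.
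\end{remark}

\section{Green's matrix in general domains}\label{sec:G}
In this section $\Omega\subset\bR^n$ is an arbitrary domain, and no constant depends on it.

\subsection{Local estimates under the property (H)}
\begin{lemma}\label{lem:decay}
There is $\theta\in(0,1/8]$, depending only on the structural constants, such that every $u\in\cS(B_R(y))$ satisfies
\[
E(\theta R)\le\tfrac12E(R)+C\gamma(y,R)^{1/2}\bigl(\abs{m(R)}+E(R)\bigr).
\]
\end{lemma}
\begin{proof}
Assume $y=0$, $R=1$, and write $m=m(1)$, $E=E(1)$. Let $\phi$ be admissible for $\overline B_1\setminus\Omega$ and put $\gamma=\norm{D\phi}_2^2$; at the end we take the infimum over $\phi$. By Sobolev's inequality, $\norm\phi_{L^2(B_1)}\le C\gamma^{1/2}$.

Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{3/4}$, and let $w\in Y^{1,2}$ satisfy
\[
\cB(w,v)=\cB(u,\chi v),\qquad\forall v\in Y^{1,2}.
\]
Then $\norm w_{2^*}+\norm{Dw}_2\le CE$. The function $h=u-w$ solves $Lh=0$ in $B_{3/4}$, so $\sup_{B_{1/2}}\abs h\le C(\abs m+E)$ by \eqref{eq:sup} and Poincar\'e's inequality.

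For $f\in C_c^\infty(B_1)$, let $\psi\in Y^{1,2}$ solve $\Lt\psi=f$. The pointwise bound on the fundamental matrix gives $\norm\psi_\infty\le C\norm f_\infty$. By \eqref{eq:insert} and Lemma~\ref{lem:mult},
\[
\Bigl|\int f\cdot w\Bigr|=\abs{\cB(u,\chi\psi)}=\abs{\cB(u,\phi\chi\psi)}\le C\gamma^{1/2}E\norm f_\infty .
\]
Thus $\norm w_{L^1(B_1)}\le C\gamma^{1/2}E$. Interpolating with the $L^{2^*}$ bound, we get for every $\delta>0$
\begin{equation}\label{eq:wL2}
\norm w_{L^2(B_1)}\le\delta E+C_\delta\gamma^{1/2}E.
\end{equation}

Let $\eta\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$. The function
\[
v=\eta^2(w+\phi h)=\eta^2u-(1-\phi)\eta^2h
\]
belongs to $W^{1,2}_0(\Omega)$. Hence $\cB(u,v)=0=\cB(h,v)$, that is, $\cB(w,\eta^2w)=-\cB(w,\eta^2\phi h)$. By Lemma~\ref{lem:mult} applied to $h$ and $\eta\phi$, the right side is at most $C\norm{\eta Dw}_2\,\gamma^{1/2}(\abs m+E)$. It follows that
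\[
\norm{Dw}_{L^2(B_{1/4})}\le C\norm w_{L^2(B_1)}+C\gamma^{1/2}(\abs m+E).
\]
Combining this with \eqref{eq:wL2} and the property (H) for $h$, we obtain
\[
E(\theta)\le C\theta^{\mu_0}E+C\theta^{1-n/2}\bigl(\delta E+C_\delta\gamma^{1/2}(\abs m+E)\bigr).
\]
Choose first $\theta$ and then $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:value}
Let $y\in\bR^n$ and $u\in\cS(B_R(y))$, and suppose that $\cW:=\cW(y,2R)<\infty$. Then $u^*(y):=\lim_{r\to0}m(r)$ exists, and
\begin{equation}\label{eq:value}
\abs{u^*(y)-m(R)}\le CE(R)+C\cW^{1/2}e^{C\cW}\bigl(\abs{m(R)}+E(R)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $r_k=\theta^kR$, and let $m_k,E_k,\gamma_k$ be the values of $m,E,\gamma(y,\cdot)$ at $r_k$. Choose $\chi_k\in C_c^\infty(B_{r_k}(y))$ with $\chi_k=1$ on $B_{r_k/2}(y)$ and $\abs{D\chi_k}\le C/r_k$. Define $p_k\in\bR^N$ by
\[
p_k^l=\int A^{\alpha\beta}_{ij}\bigl(u^jD_\beta\chi_k\,D_\alpha\Gamma_{li}(y,\cdot)-\Gamma_{li}(y,\cdot)\,D_\beta u^jD_\alpha\chi_k\bigr).
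\]
When $u$ is replaced by a constant vector, this expression returns that vector, by \eqref{eq:delta}. Applying it to $u-m_k$ and using \eqref{eq:g} and Poincar\'e's inequality, we get
\begin{equation}\label{eq:pm}
\abs{p_k-m_k}\le CE_k .
\end{equation}

The function $\zeta=\chi_k-\chi_{k+1}$ vanishes on $B_{r_{k+1}/2}(y)$, so $\cB(\zeta u,g^l_y)=0$. If $\phi$ is admissible for $\overline B_{r_k}(y)\setminus\Omega$, then by \eqref{eq:insert}
\[
p^l_k-p^l_{k+1}=\cB(\zeta u,g^l_y)-\cB(u,\zeta g^l_y)=-\cB(u,\phi\zeta g^l_y).
\]
Lemma~\ref{lem:mult} and Sobolev's inequality give $\norm{D(\phi\zeta g^l_y)}_2\le Cr_k^{2-n}\norm{D\phi}_2$. Hence
\begin{equation}\label{eq:pp}
\abs{p_{k+1}-p_k}\le C\gamma_k^{1/2}E_k .
\end{equation}

Put $Z_k=\abs{p_k}^2+E_k^2$. From \eqref{eq:pp} and Young's inequality, and from Lemma~\ref{lem:decay} and \eqref{eq:pm}, respectively,
\[
\abs{p_{k+1}}^2\le\abs{p_k}^2+\tfrac14E_k^2+C\gamma_kZ_k,\qquad E_{k+1}^2\le\tfrac12E_k^2+C\gamma_kZ_k .
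\]
Therefore $Z_{k+1}+\frac14E_k^2\le(1+C\gamma_k)Z_k$. By \eqref{eq:sums}, this implies first $Z_k\le e^{C\cW}Z_0$ and then $\sum_kE_k^2\le Ce^{C\cW}Z_0$. Now \eqref{eq:pp} and the Cauchy--Schwarz inequality give
\[
\sum_k\abs{p_{k+1}-p_k}\le C\cW^{1/2}e^{C\cW}Z_0^{1/2}.
\]
Finally, $\abs{m(r)-p_k}\le CE_k\to0$ for $r_{k+1}\le r\le r_k$. Hence $u^*(y)=\lim p_k$ exists, and \eqref{eq:value} follows from \eqref{eq:pm} with $k=0$.
\end{proof}

Let $y\in\Omega$ and $u\in\cS(B_R(y))$. Then $\cW(y,R)<\infty$ and $u^*(y)=u(y)$. Lemma~\ref{lem:value} on $B_{R/2}(y)$ and Caccioppoli's inequality give $\abs{u(y)}\le Ce^{C_0\cW(y,R)}M(R)$, with a structural constant $C_0$. Also, with $d=\min(d_y,R/2)$, \eqref{eq:sup} and the Sobolev and Caccioppoli inequalities give
\[
\abs{u(y)}\le Cd^{1-n/2}\norm u_{L^{2^*}(B_{R/2}(y))}\le C(R/d)^{n/2-1}M(R).
\]
Thus
\begin{equation}\label{eq:locH}
\abs{u(y)}\le C\,\Theta(y,R)M(R),\qquad\Theta(y,R):=\min\bigl\{e^{C_0\cW(y,R)},\,(1+R/d_y)^{n/2-1}\bigr\}.
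\end{equation}

\subsection{Local estimates under the property (WP)}
The scheme of the next proof is due to Maz'ya \cite{Ma02}. Since neither the solution nor the weight is smooth, we work with the averaged fundamental matrix.

\begin{lemma}\label{lem:locWP}
Suppose that $L$ has the property (WP). If $y\in\Omega$ and $u\in\cS(B_R(y))$, then
\begin{equation}\label{eq:locWP}
\abs{u(y)}\le Ce^{-c\cW(y,R)}M(R).
\end{equation}
\end{lemma}
\begin{proof}
All balls are centered at $y$. Let $0<\rho<R/8$ and write $g^k=g^k_{y,\rho}$. Averaging (WP) over the poles in $B_\rho$ gives
\begin{equation}\label{eq:avWP}
\cB(v,v^kg^k)\ge\kappa\Bigl(\fint_{B_\rho}\abs v^2+\int(\rho+\abs{x-y})^{2-n}\abs{Dv}^2\,dx\Bigr)
\end{equation}
for $v\in C_c^\infty(\bR^n)$. Both $g^k$ and $\Lt g^k$ are bounded. By Lemma~\ref{lem:mult}, the map $v\mapsto v^kg^k$ is therefore bounded on $W^{1,2}(\bR^n)$ and on $W^{1,2}_0(\Omega)$. In particular, \eqref{eq:avWP} holds for all $v\in W^{1,2}(\bR^n)$.

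Take $v=\eta u$, where $\eta\in C_c^\infty(B_{3R/4})$, $\eta=1$ on $B_{R/2}$, $0\le\eta\le1$, and $\abs{D\eta}\le C/R$. Put $\psi=u^kg^k$. Since $\eta^2\psi\in W^{1,2}_0(\Omega)$, we have $\cB(u,\eta^2\psi)=0$. Hence, by \eqref{eq:g},
\begin{align*}
\cB(\eta u,\eta\psi)&=\int A^{\alpha\beta}_{ij}\bigl(u^jD_\beta\eta\,D_\alpha(\eta\psi^i)-\eta\psi^iD_\beta u^jD_\alpha\eta\bigr)\\
&\le C\int_{B_{3R/4}\setminus B_{R/2}}\Bigl(R^{-n}\abs u^2+R^{1-n}\abs u\abs{Du}+R^{-1}\abs u^2\sum_k\abs{Dg^k}\Bigr).
\end{align*}
Let $\zeta\in C_c^\infty(B_{7R/8}\setminus\overline B_{R/4})$ be a standard cutoff equal to $1$ on the last annulus. Outside $\overline B_{R/4}$ we have $\Lt g^k=0$ and $\abs{g^k}\le CR^{2-n}$. So Lemma~\ref{lem:mult} and Caccioppoli's inequality give
\[
\norm{\zeta\abs uDg^k}_2\le CR^{2-n}\norm{D(\zeta u)}_2\le CR^{1-n}\norm u_{L^2(B_R)} .
\]
Consequently $\cB(\eta u,\eta\psi)\le CM(R)^2$. Letting $\rho\to0$ in \eqref{eq:avWP}, we obtain
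\begin{equation}\label{eq:weighted}
\abs{u(y)}^2+\int_{B_{R/2}}\abs{x-y}^{2-n}\abs{Du}^2\,dx\le CM(R)^2 .
\end{equation}

Now let $r_k=2^{-k}R$ and $T_k=\abs{u(y)}^2+\sum_{j>k}E(r_j)^2$. By \eqref{eq:weighted} with $r_k$ in place of $R$, we have $T_k\le CM(r_k)^2$. For $k\ge1$, \eqref{eq:poinc} then gives
\[
\gamma(y,r_k)T_k\le CE(r_k)^2=C(T_{k-1}-T_k).
\]
Thus $\abs{u(y)}^2\le T_0\prod_{k\ge1}(1+c\gamma(y,r_k))^{-1}$. Since $\gamma\le C$, \eqref{eq:locWP} follows from \eqref{eq:sums}.
\end{proof}

\subsection{Estimates for the Green's matrix}
\begin{theorem}\label{thm:G}
Let $\Omega$ be any domain in $\bR^n$, $n\ge3$, and let $L$ and $\Lt$ have the property (H). For distinct $x,y\in\Omega$, write $r=\abs{x-y}$.

\textup{(i)} With $\Theta$ as in \eqref{eq:locH},
\begin{equation}\label{eq:GH}
\abs{G(x,y)}\le C\,\Theta(x,r)\,\Theta(y,r)\,r^{2-n}.
\end{equation}

\textup{(ii)} Suppose that $L$ and $\Lt$ also have the property (WP); this holds in particular for the systems of Corollary~\ref{cor:diag}. Then
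\begin{equation}\label{eq:GWP}
\abs{G(x,y)}\le Cr^{2-n}\exp\bigl(-c\,\cW(x,r)-c\,\cW(y,r)\bigr).
\end{equation}
Moreover, for all $s,t>0$,
\begin{gather}
\norm{G(\cdot,y)}_{Y^{1,2}(\Omega\setminus B_s(y))}\le Cs^{1-n/2},\qquad\norm{DG(\cdot,y)}_{L^1(\Omega\cap B_s(y))}\le Cs,\label{eq:GY}\\
\abs{\{\abs{G(\cdot,y)}>t\}}\le Ct^{-\frac n{n-2}},\qquad\abs{\{\abs{DG(\cdot,y)}>t\}}\le Ct^{-\frac n{n-1}},\label{eq:Gweak}
\end{gather}
and the same estimates hold for $G(x,\cdot)$.

The constants depend only on $n,N,\lambda,\Lambda,\mu_0,H_0$ and, in \textup{(ii)}, on $\kappa$.
\end{theorem}
\begin{proof}
We pass from local estimates to $G$ by duality, as in \cite{HK,KK}. Let $R=r/3$. Let $J(z)=\Theta(z,R)$ in case (i) and $J(z)=e^{-c\cW(z,R)}$ in case (ii). For $f\in C_c^\infty(\Omega\cap B_R(y))$, the function $u=\int G(\cdot,z)f(z)\,dz$ belongs to $\cS(B_R(x))$, and
\[
\norm u_{2^*}\le C\norm f_{2n/(n+2)}\le CR\norm f_2 .
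\]
By \eqref{eq:locH} or \eqref{eq:locWP}, $\abs{u(x)}\le CJ(x)R^{2-n/2}\norm f_2$. Therefore
\[
\norm{G(x,\cdot)}_{L^2(\Omega\cap B_R(y))}\le CJ(x)R^{2-n/2}.
\]
The rows of $G(x,\cdot)$ belong to the class $\cS(B_R(y))$ of the operator $\Lt$. A second application of the local estimate gives $\abs{G(x,y)}\le CJ(x)J(y)R^{2-n}$. This proves \eqref{eq:GH} and \eqref{eq:GWP}, because $\cW(z,r)-C\le\cW(z,R)\le\cW(z,r)$.

In case (ii), let $\zeta$ be a cutoff vanishing on $B_{s/2}(y)$ and equal to $1$ outside $B_s(y)$. Testing the equation for $G(\cdot,y)$ with $\zeta^2G(\cdot,y)\in Y^{1,2}_0(\Omega)$ and using \eqref{eq:GWP}, we get the first estimate in \eqref{eq:GY}. The second follows by summing over dyadic annuli. The first estimate in \eqref{eq:Gweak} is immediate from \eqref{eq:GWP}. For the second, \eqref{eq:GY} bounds the measure by $Cs^n+Ct^{-2}s^{2-n}$, and we take $s=t^{-1/(n-1)}$. The estimates for $G(x,\cdot)$ follow by considering $\Lt$.
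\end{proof}

\begin{remark}
The second term in the definition of $\Theta$ shows that \eqref{eq:GH} contains \eqref{eq:HK}. Part (ii) removes the restrictions $s<d_y/2$, $t>(d_y/2)^{2-n}$, and $t>(d_y/2)^{1-n}$ of \cite[Theorem 4.1]{HK}. If $\gamma(\bar x,t)\ge\gamma_0>0$ for all $\bar x\in\partial\Omega$ and $t<r$, as under the condition (S), then $\cW(x,r)\ge c\gamma_0\log(r/d_x)-C$. In that case \eqref{eq:GWP} gives power decay in $d_x/r$ and $d_y/r$ as in \cite{KK}, but the permitted size of the perturbation no longer depends on $\gamma_0$.
\end{remark}

\subsection{Boundary regularity}
\begin{theorem}\label{thm:Wiener}
Let $\Omega$ be any domain and $x_0\in\partial\Omega$. Consider the following statements, in which $x\to x_0$ within $\Omega$.
\begin{itemize}
\item[(a)] $\cW(x_0,1)=\infty$.
\item[(b)] For every $f\in C_c^\infty(\Omega)$, the solution $u\in Y^{1,2}_0(\Omega)$ of $Lu=f$ satisfies $u(x)\to0$.
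\item[(c)] For every Lipschitz function $\varphi$ with compact support in $\bR^n$, the solution $u\in\varphi+Y^{1,2}_0(\Omega)$ of $Lu=0$ in $\Omega$ satisfies $u(x)\to\varphi(x_0)$.
\end{itemize}
If $L$ and $\Lt$ have the property (H), then each of \textup{(b)} and \textup{(c)} implies \textup{(a)}. If they also have the property (WP), in particular for the systems of Corollary~\ref{cor:diag}, then the three statements are equivalent.
\end{theorem}
\begin{proof}
Take $x_0=0$.

\emph{Sufficiency.} Assume (WP) and (a). Since $B_{t/2}\subset B_t(x)$ for $t\ge2\abs x$, we have $\cW(x,r)\to\infty$ as $x\to0$ for each $r>0$. By Lemma~\ref{lem:locWP}, every element of $\cS(B_r)$ tends to $0$ at the origin. This gives (b).

For (c), the function $w=u-\varphi\in Y^{1,2}_0(\Omega)$ satisfies $\cB(w,v)=\int h\cdot Dv$ for $v\in Y^{1,2}_0(\Omega)$, where $h=-AD\varphi$ is bounded and compactly supported. Write $w=w'+w''$, where $w'\in Y^{1,2}_0(\Omega)$ is the solution with $h1_{B_r}$ in place of $h$. Then $w''\in\cS(B_r)$, so $w''(x)\to0$. For $f\in C_c^\infty(\Omega\cap B_r)$, let $v=\int G(z,\cdot)^Tf(z)\,dz$, so that $\Lt v=f$. By \eqref{eq:GY} for $G(z,\cdot)$,
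\[
\Bigl|\int f\cdot w'\Bigr|=\Bigl|\int_{B_r}h\cdot Dv\Bigr|\le Cr\norm h_\infty\norm f_1 .
\]
Hence $\abs{w'}\le Cr\norm h_\infty$ in $\Omega\cap B_r$. Since $r$ is arbitrary, (c) follows.

\emph{Necessity.} Assume only (H), and let $\cW(0,1)<\infty$. By Lemma~\ref{lem:value}, for each $r>0$ the map $u\mapsto u^*(0)$ is linear on $\cS(B_r)$ and continuous in the $W^{1,2}(B_r)$ norm. Elements of $\cS(B_r)$ vanish a.e.\ outside $\Omega$, so $u(x)\to0$ implies $u^*(0)=0$.

Let $F=\overline B_R\setminus\Omega$, and let $\phi$ be admissible for $F$ with $R^{2-n}\norm{D\phi}_2^2\le\gamma(0,R)+R$. Fix a unit vector $\xi$, and solve $Lv=0$ in $\bR^n\setminus F$ with $v\in\phi\xi+Y^{1,2}_0(\bR^n\setminus F)$. Then $\norm v_{2^*}+\norm{Dv}_2\le C\norm{D\phi}_2$, and $u_0:=\xi-v$ belongs to $\cS(B_R)$. As $R\to0$ we have $\cW(0,2R)\to0$ and $\gamma(0,R)\to0$. Hence the quantities $m(R)$ and $E(R)$ attached to $u_0$ tend to $\xi$ and $0$. By \eqref{eq:value}, we can fix $R$ so that $u_0^*(0)\ne0$. Fix also $\eta\in C_c^\infty(B_R)$ with $\eta=1$ on $B_{R/2}$.

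For $\psi\in C_c^\infty(\Omega)$ we have
\[
\cB(\eta u_0,\psi)=\cB(\eta u_0,\psi)-\cB(u_0,\eta\psi)=\int(h\cdot D\psi+f\cdot\psi),
\]
where $h,f\in L^2(\Omega)$ vanish outside $\supp D\eta$. Approximate them in $L^2(\Omega)$ by $h_j,f_j\in C_c^\infty(\Omega\cap B_R\setminus\overline B_{R/4})$. The solutions $u_j\in Y^{1,2}_0(\Omega)$ of $Lu_j=f_j-\dv h_j$ belong to $\cS(B_{R/4})$ and converge to $\eta u_0$ in $Y^{1,2}$. So $u_j^*(0)\ne0$ for large $j$, and (b) fails.

Next, choose $v_j\in C_c^\infty(\bR^n)$ converging to $v$ in $Y^{1,2}$, and put $\varphi_j=\eta\xi+(1-\eta)v_j$. Then $\varphi_j\to v+\eta u_0$, and $\eta u_0\in Y^{1,2}_0(\Omega)$. Hence the solutions $U_j\in\varphi_j+Y^{1,2}_0(\Omega)$ of $LU_j=0$ in $\Omega$ converge to $v$ in $Y^{1,2}$. Since $\xi-U_j\in\cS(B_{R/2})$, we get $(\xi-U_j)^*(0)\ne0$ for large $j$. As $\varphi_j(0)=\xi$, (c) fails.
\end{proof}

\section{A counterexample for the Lam\'e system}\label{sec:L}
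We now show that (H) alone gives neither \eqref{eq:GWP} nor the sufficiency of Wiener's condition. Let
\[
L=-\Delta-\tau\nabla\dv,\qquad-1<\tau<\tau_n,\qquad\tau_3=-\frac4{3+\sqrt2},\quad\tau_n=-\frac2{n-1}\quad(n\ge4).
\]
We take $A^{\alpha\beta}_{ij}=\delta_{\alpha\beta}\delta_{ij}+\tau\delta_{\alpha j}\delta_{\beta i}$, which is strongly elliptic with $\lambda=1-\abs\tau$. The coefficients are constant, so $L=\Lt$ has the property (H). (These values of $\tau$ lie outside the range in which the elastic energy is pointwise positive.) The fundamental matrix is Kelvin's:
\[
\Gamma(x)=c_0\abs x^{2-n}S(x/\abs x),\qquad S(\nu)=I+b\,\nu\otimes\nu,\qquad b=\frac{(n-2)\tau}{\tau+2},\quad c_0>0,
\]
where $I$ now denotes the identity matrix. The assumption on $\tau$ means that $-1<b<2-2\sqrt2$ if $n=3$, and $2-n<b<-1$ if $n\ge4$. In this section constants need not be structural.

We first find an obstacle that amplifies a constant field at some point.

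\begin{lemma}\label{lem:ell}
There are a closed solid ellipsoid $K$ with $0\notin K$, a unit vector $\xi$, and a Lipschitz matrix function $V$ such that
\[
V=I\ \text{on }K,\qquad LV=0\ \text{outside }K,\qquad\abs V+\abs x\abs{DV}=O(\abs x^{2-n})\ \text{at infinity},
\]
and $\abs{\xi-V(0)\xi}>1$.
\end{lemma}
\begin{proof}
For a positive diagonal matrix $T$, consider the single layer potential
\[
P(x)=\fint_{S^{n-1}}\Gamma(x-Tz)\,dS(z).
\]
It is Lipschitz, solves $LP=0$ outside $T\overline B_1$, and has the required decay. Newton's classical argument shows that it is constant in $T\overline B_1$. Indeed, $k(z)=(D\Gamma)(Tz)$ is odd and homogeneous of degree $1-n$. For $\abs x<1$, parametrizing the sphere by $\nu=(z-x)/\abs{z-x}$ gives
\[
(DP)(Tx)=\fint_{S^{n-1}}k(x-z)\,dS(z)=-\fint_{S^{n-1}}\frac{k(\nu)\,dS(\nu)}{\sqrt{1-\abs x^2+(x\cdot\nu)^2}}=0 .
\]

Let $P_0=P(0)$. We claim that, for a suitable $T$, the matrix $P_0$ is invertible and
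\begin{equation}\label{eq:neg}
P_0q\cdot S(\nu)q<0\qquad\text{for some unit vectors }q,\nu .
\end{equation}
If $n\ge4$, take $T=I$ and $q=\nu$. Then $P_0=c_0(1+b/n)I$ is positive, while $q\cdot S(\nu)q=1+b<0$.

If $n=3$, take $T=\diag(1,\delta,\delta)$ with small $\delta>0$. The coordinate $z_1$ is uniformly distributed in $[-1,1]$, and $\abs{Tz}^2=z_1^2+\delta^2(1-z_1^2)$. So $\ell_\delta:=\fint\abs{Tz}^{-1}dS\to\infty$ as $\delta\to0$, whereas
\[
\fint\abs{Tz}^{-1}\bigl|S(Tz/\abs{Tz})-S(e_1)\bigr|\,dS\le C\int_{-1}^1\frac{\delta\,dz_1}{z_1^2+\delta^2}\le C.
\]
Thus $P_0/(c_0\ell_\delta)$ tends to the invertible matrix $S(e_1)$. Let $s=(b-2)/(4b)\in(0,1)$. Choose $q$ with $(q\cdot e_1)^2=s$, and let $\nu=2(q\cdot e_1)q-e_1$. Then
\[
S(e_1)q\cdot S(\nu)q=1+2bs+b^2s(2s-1)=1-\tfrac18(2-b)^2<0 .
\]
So \eqref{eq:neg} holds for small $\delta$.

Put $\xi=P_0q/\abs{P_0q}$. Since $P(t\nu)=c_0t^{2-n}S(\nu)+O(t^{1-n})$, \eqref{eq:neg} shows that $\xi\cdot P(t\nu)P_0^{-1}\xi<0$ for large $t$. For such a $t$, take $K=T\overline B_1-t\nu$ and $V=P(\cdot+t\nu)P_0^{-1}$. Then $\xi\cdot(\xi-V(0)\xi)>1$.
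\end{proof}

The operator $L$ is rotation invariant. Hence, for $O\in SO(n)$, the lemma also holds with $OK$, $O\xi$, and $OV(O^Tx)O^T$, and the value of $\abs{\xi-V(0)\xi}$ is unchanged. The next lemma applies to each of these rotated pairs.

\begin{lemma}\label{lem:drill}
Let $U$ be a bounded open set containing $0$, and let $f\in C_c^\infty(U\setminus\{0\})$. Let $u\in W^{1,2}_0(U)$ and $u_r\in W^{1,2}_0(U\setminus rK)$ be the solutions with right hand side $f$. As $r\to0$, we have $u_r\to u$ in $W^{1,2}$ and $u_r(0)\to u(0)-V(0)u(0)$.
\end{lemma}
\begin{proof}
Let $m=u(0)$. Take $\eta\in C_c^\infty(U)$ equal to $1$ near $0$, and $\zeta\in C_c^\infty(\bR^n\setminus\{0\})$ equal to $1$ near $K$. Write $V_r=V(\cdot/r)$ and $\zeta_r=\zeta(\cdot/r)$. For small $r$, the function
\[
\tilde u=u-\eta V_rm-\zeta_r(u-m)
\]
is Lipschitz near $rK$ and vanishes on $rK$, so it belongs to $W^{1,2}_0(U\setminus rK)$. For $v$ in this space,
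\[
\cB(u_r-\tilde u,v)=\bigl(\cB(\eta V_rm,v)-\cB(V_rm,\eta v)\bigr)+\cB(\zeta_r(u-m),v).
\]
The first term involves $V_r$ and $DV_r$ only on $\supp D\eta$, where they are $O(r^{n-2})$. Since $u$ is smooth near $0$, we have $\norm{D(\zeta_r(u-m))}_2=O(r^{n/2})$. Hence
\[
\norm{D(u_r-\tilde u)}_2=O(r^{n-2}+r^{n/2})=o(r^{n/2-1}).
\]
Also $\norm{D(\tilde u-u)}_2=O(r^{n/2-1})$, which proves the first assertion. Finally, $L(u_r-\tilde u)=0$ in $B_{cr}$ for a fixed small $c$. By \eqref{eq:sup},
\[
\abs{u_r(0)-\tilde u(0)}\le Cr^{1-n/2}\norm{u_r-\tilde u}_{2^*}\to0,
\]
and $\tilde u(0)=m-V(0)m$.
\end{proof}

\begin{theorem}\label{thm:Lame}
Let $n\ge3$ and $-1<\tau<\tau_n$. There are a bounded domain $\Omega$ with $0\in\partial\Omega$ and $\cW(0,1)=\infty$, and a function $f\in C_c^\infty(\Omega)$, such that the solution $u\in W^{1,2}_0(\Omega)$ of $-\Delta u-\tau\nabla\dv u=f$ is unbounded in every neighborhood of $0$. In particular, Wiener's condition does not imply regularity, and
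\[
\sup_{x\ne y}\,\abs{x-y}^{n-2}\abs{G(x,y)}=\infty .
\]
\end{theorem}
\begin{proof}
Let $\Omega_0=B_1$. Choose $u_0\in C_c^\infty(B_1)$ equal to a unit vector near $0$, and let $f=Lu_0$. Fix $a$ with $1<a<\abs{\xi-V(0)\xi}$.

We construct ellipsoids $K_j=r_jO_jK$, domains $\Omega_j=\Omega_{j-1}\setminus K_j$, solutions $u_j\in W^{1,2}_0(\Omega_j)$ of $Lu_j=f$ with $\abs{u_j(0)}>a^j$, and points $x_j$. At step $j\ge1$, choose $O_j\in SO(n)$ so that $O_j\xi$ is parallel to $u_{j-1}(0)$. By Lemma~\ref{lem:drill} and interior estimates, we can choose $r_j$ so small that the following hold.
\begin{itemize}
\item $r_j<r_{j-1}/2$, where $r_0=1$, and $K_j$ lies in a ball about $0$ whose closure is contained in $\Omega_{j-1}$ and avoids $\supp f$ and $B_{\abs{x_i}/2}(x_i)$ for $i<j$.
\item $\abs{u_j(0)}>a\abs{u_{j-1}(0)}$.
\item $\norm{D(u_j-u_{j-1})}_2\le2^{-j}$, and $\abs{u_j(x_i)-u_{j-1}(x_i)}\le2^{-j}$ for $i<j$.
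\end{itemize}
Then pick $x_j\in\Omega_j$ with $0<\abs{x_j}<1/j$ and $\abs{u_j(x_j)}>a^j$.

The ellipsoids are disjoint and accumulate only at $0$, so $\Omega=B_1\setminus(\{0\}\cup\bigcup_jK_j)$ is a domain. It contains $\supp f$ and all the $x_j$. The limit $u=\lim u_j$ solves $Lu=f$ in $\Omega$ and belongs to $W^{1,2}_0(\Omega_j)$ for every $j$. Let $\chi\in C_c^\infty(B_1)$ equal $1$ near $0$. Then $(1-\chi(\cdot/\rho))u\in W^{1,2}_0(\Omega)$, and these functions converge to $u$ in $W^{1,2}$ as $\rho\to0$, by Hardy's inequality. Hence $u\in W^{1,2}_0(\Omega)$.

By interior estimates, $u(x_i)=\lim_ju_j(x_i)$, so $\abs{u(x_i)}\ge a^i-1\to\infty$. Since $u(x_i)=\int G(x_i,y)f(y)\,dy$ and $0\notin\supp f$, the assertion about $G$ follows. Finally, if $K\subset B_d$, then $\gamma(0,t)\ge(2d)^{2-n}\Capa K>0$ on the disjoint intervals $dr_j\le t\le2dr_j$. Therefore $\cW(0,1)=\infty$.
\end{proof}

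\end{document}
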